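# A short proof of the sharp Sobolev inequality on Finsler manifolds with nonnegative Ricci curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kristály determined the optimal Sobolev constant of a complete, possibly non-reversible Finsler manifold with $\mathrm{Ric}_N\ge0$ and Euclidean volume growth. We prove his theorem directly from the Riccati equation, without optimal transport theory, partial differential equations, sets of finite perimeter, or the inequalities of Pólya–Szegő and Bliss. The proof also identifies the extremals, without assuming finite reversibility.

## 1. Statement and previous proofs

Let $(M,F)$ be a connected $n$-dimensional Finsler manifold, forward and backward complete, with distance $d$ and a smooth positive measure $m$. It may have a Lipschitz boundary. In that case the boundary is assumed *locally convex*: shortest paths between points of the interior $M^\circ$ stay in $M^\circ$. (Remark 6 covers densities that vanish on the boundary.)

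Assume $\mathrm{Ric}_N\ge0$ for some $N\in[n,\infty)$. Write $B^\pm(o,r)$ for forward and backward balls, and put

$$\mathrm{AVR}^\pm=\lim_{r\to\infty}\frac{m(B^\pm(o,r))}{\omega_Nr^N},\qquad \mathrm{AVR}=\min(\mathrm{AVR}^+,\mathrm{AVR}^-),\qquad \omega_N=\frac{\pi^{N/2}}{\Gamma(1+N/2)}.$$

We say that $N$ *saturates* if $\lim_{r\to0}r^{-N}m(B^\pm(o,r))<\infty$ for some $o\in M$ and some choice of sign. For $1<p<N$ and $q\ge1$, let $p'=p/(p-1)$, $p^*=Np/(N-p)$, and

$$\mathcal R^p_q=\inf\left\{\frac{\|F^*(Du)\|_p}{\|u\|_q}:\ 0\neq u\in L^q(m),\ F^*(Du)\in L^p(m)\right\}.$$

Here $F^*$ is the dual norm and $Du$ is the weak differential. The Aubin–Talenti constant is

$$\mathrm{AT}(p,N)=N^{1/p}\Big(\frac{N-p}{p-1}\Big)^{1/p'}\Big(\omega_N\frac{\Gamma(N/p)\,\Gamma(1+N/p')}{\Gamma(N)}\Big)^{1/N}.$$

**Theorem 1** (Kristály [K, Theorem 1.1]). *If $\mathrm{AVR}>0$, then*
$$\mathcal R^p_{p^*}=\mathrm{AVR}^{1/N}\,\mathrm{AT}(p,N).$$
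*Moreover, $\mathcal R^p_q=0$ if $q<p^*$, or if $q>p^*$ and $N$ saturates.*

**Theorem 2.** *Under the same assumptions, $u$ attains $\mathcal R^p_{p^*}$ if and only if one of the following holds for some $o\in M$ and $\lambda,\mu>0$:*

- *$u=-(\lambda+\mu\,d(o,\cdot)^{p'})^{1-N/p}$, and $m(B^+(o,r))=\mathrm{AVR}\,\omega_Nr^N$ for all $r>0$;*
- *$u=(\lambda+\mu\,d(\cdot,o)^{p'})^{1-N/p}$, and $m(B^-(o,r))=\mathrm{AVR}\,\omega_Nr^N$ for all $r>0$.*

Theorem 2 is the volume-cone form of [K, Theorem 1.2], where it is proved under the extra hypothesis $\sup F(-v)/F(v)<\infty$.

### Previous proofs

I know of two proofs of Theorem 1. Both rest on Ohta's theory of optimal transport on Finsler manifolds [O1].

1. The main proof in [K] follows the method of [CNV]. It uses the Brenier–McCann–Ohta map, its Monge–Ampère equation, displacement convexity, and a comparison of the Alexandrov and distributional Laplacians.
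2. Ohta's Brunn–Minkowski inequality, itself proved by transport, gives the sharp isoperimetric inequality (Balogh–Kristály [BK], Manini [M]). One then applies the coarea formula, a Pólya–Szegő inequality and Bliss's inequality; see [K, §3.3].

The equality case in [K] also needs Manini's isoperimetric rigidity theorem, proved by needle decomposition, and the equality analysis of Nobili–Violo [NV]. In the Riemannian case, Brendle [Br] obtains the isoperimetric inequality by solving a Neumann problem.

### What is new

The proof below uses none of these results. It has two steps.

- **Geometry (§3).** We minimize $m(A^r)^{1/N}-m(A)^{1/N}$ over compact sets $A$, where $A^r$ is the $r$-neighbourhood. A minimizer exists by Hausdorff compactness, and no regularity of it is needed. Cutting off small caps shows that its neighbourhoods grow no faster than those of a ball in a cone.
- **Analysis (§4).** We match the levels of $u$ with those of the extremal profile. Young's inequality and $N/z+z^N\ge N+1$ then give the sharp constant. Their equality cases give Theorem 2 (§6).

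The inequality proved in §3 is a known consequence of Brunn–Minkowski; the contribution there is the proof. A reader who prefers to quote Brunn–Minkowski, as proof 2 does, can skip §§2–3 (see Remark 4).

**Sources of ideas.** Combining a minimizer with the Heintze–Karcher comparison [HK] is Gromov's scheme [G]. Cutting off caps is familiar from the viscosity approach to minimal surfaces [CC], and Euclidean perimeters built from $r$-neighbourhoods are studied in [CDNV]. Lemma 5 is a standard argument; compare [BH]. The substitution and the use of Young's inequality in §4 come from the Euclidean papers [BL] and [BCFGG].

## 2. Standard tools

We use the Hopf–Rinow theorem, the area formula, and the following textbook facts. For the Finsler ones see [O2] and [S].

**Bishop–Gromov.** For all $x\in M$ and $r>0$, one has $m(B^\pm(x,r))\ge\mathrm{AVR}^\pm\omega_Nr^N$.

**Distance functions.** Let $A\subset M^\circ$ be compact and nonempty, and let $\rho=d(A,\cdot)$. A *ray* is a unit-speed shortest path from $A$ to a point of $M^\circ\setminus A$. By local convexity, it is a geodesic in $M^\circ$.

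On $M^\circ\setminus A$ the function $\rho$ is locally semiconcave in coordinates. Indeed, near $y$ it is the minimum of the smooth functions $\rho(x)+d(x,\cdot)$, with $x$ on a small sphere about $y$. It is differentiable at inner points of rays. At each point of differentiability exactly one ray ends, and its final velocity is $\nabla\rho$. In particular $F^*(D\rho)=1$ a.e. outside $A$, so the sets $\{\rho=r\}$, $r>0$, are null.

**Alexandrov's theorem** [V, Theorem 14.25]. If $\rho$ is semiconcave, then for a.e. $y$ there is a quadratic polynomial $Q$ such that $\rho=Q+o(|\cdot-y|^2)$ and, where $D\rho$ exists, $D\rho=DQ+o(|\cdot-y|)$.

**The Riccati equation.** Let $\Sigma$ be a smooth hypersurface with a unit normal field $\nu$, and let $\Phi(\xi,\cdot)$ be the geodesic with velocity $\nu(\xi)$ at time $t$. Write $\Phi^*m=h\,d\xi\,ds$ with $h\ge0$. Along one such geodesic $\gamma$, wherever $h>0$, the $g_{\dot\gamma}$-symmetric shape operator $L$ of the parallel hypersurfaces satisfies

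$$L'+L^2+\mathbf R=0,\qquad (\log h)'=\operatorname{tr}L-S .$$

Here $\mathbf R$ is the curvature operator and $S$ is the $S$-curvature. By definition, $\mathrm{Ric}_N=\operatorname{tr}\mathbf R+S'-S^2/(N-n)$. So $j=h^{1/(N-1)}$ and $k=j'/j$ satisfy

$$-(N-1)\frac{j''}{j}=\mathrm{Ric}_N+|L-k\,\mathrm{Id}|^2+\frac{(S+(N-n)k)^2}{N-n}\ \ge 0. \tag{1}$$

If $N=n$, then $S=0$ and the last term is omitted. We use (1) in the following form.

**(HK)** *Let $\gamma=\Phi(y,\cdot):[0,t]\to M^\circ$ be a ray, and suppose $\rho\ge t$ on $\Sigma$. Then, along $\gamma$, $h>0$ on $(0,t]$ and $j$ is concave on $[0,t]$.*

Positivity is the usual absence of focal points; we recall the reason. Suppose that $s_0>0$ is the largest zero of $h$. Near $\gamma(s)$, for $s_0<s<t$, the time coordinate of $\Phi^{-1}$ is a smooth function. By the triangle inequality it touches $\rho$ from below along $\gamma$. Semiconcavity of $\rho$ therefore bounds its Hessian, and hence $(\log h)'$, from above as $s\downarrow s_0$. This contradicts $h(s_0)=0$.

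## 3. The volume of a neighbourhood

Both theorems are invariant under multiplying $m$ by a constant. In §§3, 4 and 6 we normalize $\omega_N\mathrm{AVR}^+=1$, so that

$$m(B^+(x,r))\ge r^N\qquad\text{for all }x\in M,\ r>0. \tag{2}$$

Write $K^r=\{y:d(K,y)\le r\}$.

**Proposition 3.** *If $K\subset M$ is compact, $m(K)>0$ and $r>0$, then*
$$m(K^r)^{1/N}\ge m(K)^{1/N}+r.$$

*Proof.* By inner regularity we may assume $K\subset M^\circ$.

**Step 1: a minimizer.** The nonempty compact subsets of $K$ form a compact space in the Hausdorff topology. On this space $m(A)$ is upper semicontinuous, and $m(A^r)=m(\{d(A,\cdot)<r\})$ is lower semicontinuous by Fatou's lemma. So some $A$ minimizes $m(A^r)^{1/N}-m(A)^{1/N}$. Call the minimum $cr$. It suffices to prove $c\ge1$.

If $m(A)=0$, this follows from (2). Otherwise replace $A$ by the support of $m|_A$, which is again a minimizer. Put

$$\rho=d(A,\cdot),\qquad \ell(s)=m(A)^{1/N}+cs .$$

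Then $m(A)=\ell(0)^N$ and $m(A^r)=\ell(r)^N$. Also $c>0$, since $\{0<\rho<r\}$ is open and nonempty.

**Step 2: cutting off a cap.** Let $y\in M^\circ$ be a point of differentiability of $\rho$ with $t=\rho(y)>r$, and let $\gamma$ be its ray. Let $\Sigma$ be a small smooth closed $(n-1)$-disc centred at $y$ such that

$$\rho>t\quad\text{on }\Sigma\setminus\{y\}.$$

Then $\gamma$ meets $\Sigma$ normally. Choose $\nu$ with $\nu(y)=\dot\gamma(t)$, define $\Phi$ and $h$ as in §2, and write $h(s)=h(y,s)$. We claim that

$$\frac{h(s)}{h(t)}\ge\Big(\frac{\ell(s)}{\ell(t)}\Big)^{N-1}\qquad(0\le s\le r). \tag{3}$$

For small $\delta>0$ put

$$E=\{x\in A:d(x,\Sigma)<t+\delta\},\qquad Z=\{(\xi,s)\in\Sigma\times(-\delta,0]:\Phi(\xi,s)\in A\}.$$

The cap $E$ is open in $A$ and contains $\gamma(0)$, so $m(E)>0$. Each $(\xi,s)\in Z$ has $\rho(\xi)<t+\delta$, so $Z$ shrinks to $(y,0)$ as $\delta\to0$.

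A shortest path from a point of $E$ to $\Sigma$ has length in $[t,t+\delta)$. As $\delta\to0$ these paths converge to $\gamma$, the only shortest path from $A$ to $\Sigma$. So for small $\delta$ they end inside the disc, with velocity $\nu$. Hence $E\subset\Phi(Z)$, and

$$0<m(E)\le(h(0)+o(1))\,|Z|. \tag{4}$$

For $(\xi,s)\in Z$, the point $\Phi(\xi,s+r)$ lies in $A^r$. Its distance to $\Sigma$ is less than $t+\delta-r$, so it does not lie in $(A\setminus E)^r$. By (HK), $\Phi$ is a diffeomorphism near $(y,r)$. Therefore

$$m(A^r)-m((A\setminus E)^r)\ge(h(r)-o(1))\,|Z|. \tag{5}$$

Let $G(x)=(x^{1/N}+cr)^N$. Minimality gives $m((A\setminus E)^r)\ge G(m(A)-m(E))$, while $m(A^r)=G(m(A))$. So the left side of (5) is at most $(G'(m(A))+o(1))\,m(E)$. Since $G'(m(A))=(\ell(r)/\ell(0))^{N-1}$, inequalities (4) and (5) give

$$j(r)/\ell(r)\le j(0)/\ell(0).$$

The concave function $j-\frac{j(r)}{\ell(r)}\ell$ is thus nonnegative at $0$ and zero at $r$. Hence it is nonnegative on $[0,r]$ and nonpositive at $t$. This proves (3).

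**Step 3: sliding back along rays.** Fix $R>r$. Define an increasing diffeomorphism $\tau:[r,R]\to[0,r]$ by

$$\ell(\tau(t))^N-\ell(0)^N=\beta\,\big(\ell(t)^N-\ell(r)^N\big),\qquad \beta=\frac{\ell(r)^N-\ell(0)^N}{\ell(R)^N-\ell(r)^N}.$$

If $\rho$ is differentiable at $y\in M^\circ$ and $r<\rho(y)<R$, let $P(y)$ be the point of its ray at time $\tau(\rho(y))$. Then $P$ maps almost all of $A^R\setminus A^r$ into $A^r\setminus A$. It is injective: $P(y)$ is an inner point of the ray, so it determines both the geodesic and $\rho(y)$.

Let $y$ be a point as in Alexandrov's theorem, with polynomial $Q$, ray $\gamma$ and $t=\rho(y)$. Put $Q_\varepsilon=Q-\varepsilon|\cdot-y|^2$. For $\varepsilon>0$, Step 2 applies to a small disc $\Sigma_\varepsilon\subset\{Q_\varepsilon=t\}$, with associated $\Phi_\varepsilon$ and $h_\varepsilon$.

The map $P$ follows the geodesic with direction $\nabla\rho$ backwards for length $\rho-\tau(\rho)$. It is therefore a smooth function of the point, $\rho$ and $D\rho$. Replacing $\rho$ by $Q_\varepsilon$ in this description gives smooth maps $P_\varepsilon$. By Alexandrov's theorem, $P$ is differentiable at $y$ relative to its domain, and

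$$DP(y)=DP_0(y)=\lim_{\varepsilon\to0}DP_\varepsilon(y).$$

On $\Sigma_\varepsilon$ we have $P_\varepsilon=\Phi_\varepsilon(\cdot,\tau(t))$, and $T_y\Sigma_\varepsilon=\ker D\rho(y)$ for every $\varepsilon$. In the remaining direction, $DP(y)\dot\gamma(t)=\tau'(t)\dot\gamma(\tau(t))$. By (3), the Jacobian of $P$ at $y$ with respect to $m$ is

$$\tau'(t)\lim_{\varepsilon\to0}\frac{h_\varepsilon(\tau(t))}{h_\varepsilon(t)}\ \ge\ \tau'(t)\Big(\frac{\ell(\tau(t))}{\ell(t)}\Big)^{N-1}=\beta .$$

For an injective map that is approximately differentiable a.e., the integral of the Jacobian is at most the measure of the target [F, 3.1.8 and 3.2.5]. Hence

$$m(A^r\setminus A)\ge\beta\,m(A^R\setminus A^r),$$

which says that $m(A^R)\le\ell(R)^N$. By (2), $R\le\ell(0)+cR$ for every $R>r$. So $c\ge1$. ∎

**Remark 4.** Proposition 3 also follows from Brunn–Minkowski, as in [BK, M]. For $o\in K$, the $t$-intermediate set between $K$ and $B^+(o,R)$ lies in $K^{t(R+\operatorname{diam}K)}$. Let $R\to\infty$ with $t(R+\operatorname{diam}K)=r$.

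## 4. The Sobolev inequality

**Lemma 5.** *If $w\ge0$ and $w,\,F^*(-Dw)\in L^1(m)$, then*
$$\int F^*(-Dw)\,dm\ge N\int_0^\infty m(\{w\ge t\})^{1-1/N}dt .$$

*Proof.* First let $w$ be Lipschitz with compact support. Put $w_r(y)=\max\{w(x):d(x,y)\le r\}$, so that $\{w_r\ge t\}=\{w\ge t\}^r$. Proposition 3 implies $m(K^r)-m(K)\ge Nr\,m(K)^{1-1/N}$. Integrating over the levels gives

$$\int\frac{w_r-w}{r}\,dm\ge N\int_0^\infty m(\{w\ge t\})^{1-1/N}dt .$$

As $r\to0$, the integrand on the left stays bounded, is supported in a fixed compact set, and tends a.e. to $F^*(-Dw)$. This proves the lemma for such $w$.

By Fatou's lemma, the right side is lower semicontinuous under a.e. convergence. Approximation in $W^{1,1}$ therefore gives the result for all compactly supported $w$. In general, apply it to $\eta w$, where $\eta=\min\{1,(2-d(o,\cdot)/R)_+\}$. Since $F^*(-D(\eta w))\le F^*(-Dw)+w/R$, we may let $R\to\infty$. ∎

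Now let $u\ge0$ be nonzero, with $u\in L^{p^*}$ and $F^*(-Du)\in L^p$. We prove

$$\|F^*(-Du)\|_p\ge(\mathrm{AVR}^+)^{1/N}\mathrm{AT}(p,N)\,\|u\|_{p^*}. \tag{6}$$

Put $\Omega=\{u>0\}$, $v=u^{-p/(N-p)}\in(0,\infty]$ and $V(a)=m(\{v<a\})<\infty$. Then

$$\|u\|_{p^*}^{p^*}=\int_\Omega v^{-N}dm=N\int_0^\infty\frac{V(a)}{a^{N+1}}\,da,\qquad \|F^*(-Du)\|_p^p=\Big(\frac{N-p}{p}\Big)^p\int_\Omega v^{-N}F^*(Dv)^p\,dm .$$

Lemma 5, applied to $w=\int_v^\infty\psi$, gives

$$\int_\Omega\psi(v)F^*(Dv)\,dm\ge N\int_0^\infty\psi\,V^{1-1/N}da \tag{7}$$

for continuous $\psi\ge0$ with compact support in $(0,\infty)$. By monotone convergence, (7) holds for every continuous $\psi\ge0$.

**Matching the levels.** For $b\ge1$ define $T=T(b)\ge0$ by $b=1+T^{p'}/p'$. Two Beta integrals give

$$I:=N\int_1^\infty\frac{T^N}{b^{N+1}}\,db=(p')^{N/p'}\frac{\Gamma(N/p)\Gamma(1+N/p')}{\Gamma(N)},\qquad \int_1^\infty\frac{T^N}{b^{N}}\,db=\frac{pI}{N-p}.$$

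Multiply $u$ by a constant so that $\|u\|_{p^*}^{p^*}=I$, and define $b=b(a)\ge1$ by

$$\int_0^a\frac{V(x)}{x^{N+1}}\,dx=\int_1^{b(a)}\frac{T(x)^N}{x^{N+1}}\,dx .$$

Let $a_0=\operatorname{ess\,inf}v$. The function $b$ is continuous and equals $1$ on $[0,a_0]$. On $(a_0,\infty)$ it is locally Lipschitz and increases to $\infty$. From now on $T$ means $T(b(a))$. On $(a_0,\infty)$ set

$$z=\frac{b\,V^{1/N}}{a\,T},\qquad d\pi=\frac{b\,V}{a^{N+1}}\,da .$$

Differentiating the definition of $b$ gives

$$b'=z^N\,b/a\quad\text{a.e.},\qquad \int d\pi=\int_1^\infty\frac{T^N}{b^N}\,db=\frac{pI}{N-p}.$$

**The estimate.** By (7) with $\psi=a^{-N}T$,

$$\int_\Omega v^{-N}\,T(b(v))\,F^*(Dv)\,dm\ge\int\frac Nz\,d\pi. \tag{8}$$

Since $b$ and $V$ are nondecreasing and $\pi$ is finite, we have $a^{-N}b(a)\le N\int_a^\infty x^{-N-1}b(x)\,dx\to0$ as $a\to\infty$. So Fubini's theorem gives

$$\int_\Omega v^{-N}b(v)\,dm=-\int_0^\infty V\,(a^{-N}b)'\,da=\int(N-z^N)\,d\pi. \tag{9}$$

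This quantity is finite, since it lies between $0$ and $N\int d\pi$.

Young's inequality says that

$$\tfrac1pF^*(Dv)^p\ge T(b(v))\,F^*(Dv)-b(v)+1 .$$

Multiply by $v^{-N}$ and integrate. By (8), (9) and the AM–GM inequality $N/z+z^N\ge N+1$,

$$\frac1p\int_\Omega v^{-N}F^*(Dv)^p\,dm\ \ge\ I+\int\Big(\frac Nz+z^N-N\Big)d\pi\ \ge\ I+\frac{pI}{N-p}=\frac{NI}{N-p}. \tag{10}$$

Hence

$$\frac{\|F^*(-Du)\|_p}{\|u\|_{p^*}}\ge N^{1/p}\Big(\frac{N-p}{p}\Big)^{1/p'}I^{1/N}=\omega_N^{-1/N}\mathrm{AT}(p,N).$$

Since $\omega_N\mathrm{AVR}^+=1$, this is (6).

## 5. Proof of Theorem 1

The reverse metric $F(-\,\cdot\,)$ satisfies the same hypotheses, with $\mathrm{AVR}^+$ and $\mathrm{AVR}^-$ exchanged. Replacing $u$ by $-u$ shows that it has the same $\mathcal R^p_q$.

**Lower bound.** Let $C=\mathrm{AVR}^{1/N}\mathrm{AT}(p,N)$. As in [K], apply (6) to $u_-$, and apply (6) for the reverse metric to $u_+$. Since $p<p^*$,

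$$\|F^*(Du)\|_p^p=\|F^*(Du_+)\|_p^p+\|F^*(-Du_-)\|_p^p\ge C^p\big(\|u_+\|_{p^*}^p+\|u_-\|_{p^*}^p\big)\ge C^p\|u\|_{p^*}^p. \tag{11}$$

**Upper bounds.** Suppose that $m(B^+(o,R))/(\omega_NR^N)\to\theta\in(0,\infty)$, either as $R\to\infty$ or as $R\to0$. Then the image of $R^{-N}m$ under $d(o,\cdot)/R$ converges vaguely to $\theta m_N$, where $m_N=N\omega_Nr^{N-1}dr$ on $[0,\infty)$.

Take a nonzero, nonincreasing $f\in C^1_c([0,\infty))$ and test with $u=-f(d(o,\cdot)/R)$. Since $F^*(Du)\le R^{-1}|f'|(d(o,\cdot)/R)$,

$$\mathcal R^p_q\le(1+o(1))\,R^{N/p^*-N/q}\,\theta^{1/p-1/q}\,\frac{\|f'\|_{L^p(m_N)}}{\|f\|_{L^q(m_N)}} .$$

The same holds for backward balls, by reversing the metric.

- If $q<p^*$, let $R\to\infty$ to get $\mathcal R^p_q=0$.
- If $q>p^*$ and $N$ saturates at $o$, let $R\to0$ to get $\mathcal R^p_q=0$. Here $\theta>0$ by Bishop–Gromov.
- If $q=p^*$, let $R\to\infty$ with $\theta=\mathrm{AVR}$. The profile $U=(1+r^{p'}/p')^{1-N/p}$ has quotient $\mathrm{AT}(p,N)$, by the Beta integrals above. Take $f=U\chi(\cdot/k)$, where $\chi$ is a nonincreasing cutoff equal to $1$ on $[0,1]$, and let $k\to\infty$. By Hölder's inequality, the term of $f'$ containing $\chi'$ has $L^p$ norm $O(\|U1_{\{r>k\}}\|_{p^*})$, which tends to $0$. So $\mathcal R^p_{p^*}\le C$. ∎

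**Remark 6 (densities vanishing on the boundary).** The proof also works if the density $\sigma$ of $m$ is locally bounded on $M$ but smooth and positive only in $M^\circ$, as for weighted convex cones. Only the Lipschitz approximation in Lemma 5 needs a comment.

Take a chart in which $M$ lies above a Lipschitz graph. The geodesic from $x$ through $x+\varepsilon e_n$ continues in $M^\circ$ for a fixed short length. In backward polar coordinates at its endpoint, $h/s^{N-1}$ is nonincreasing by (1). This gives $\sigma(x)\le C'\sigma(x+\varepsilon e_n)$, locally uniformly. So the translations $w\mapsto w(\cdot+\varepsilon e_n)$ are uniformly bounded on $L^1(m)$ and converge strongly to the identity. The translates lie in the unweighted space $W^{1,1}$, where Lipschitz functions are dense.

## 6. Proof of Theorem 2

Equality in (11) forces $u_+=0$ or $u_-=0$, and forces the corresponding $\mathrm{AVR}^\pm$ to equal $\mathrm{AVR}$. After reversing the metric if necessary, it remains to find all $u\ge0$ giving equality in (6), that is, in (10).

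Equality in AM–GM gives $z=1$, so $b'=b/a$ on $(a_0,\infty)$. Since $b(a_0)=1$, it follows that $a_0>0$, $b=a/a_0$ and $V^{1/N}=a_0T$. Define $\varrho:M\to[0,\infty]$ by

$$v=a_0\Big(1+\frac{(\varrho/a_0)^{p'}}{p'}\Big). \tag{12}$$

Then $m(\{\varrho<r\})=r^N$ for all $r>0$.

Equality in Young's inequality gives $F^*(Dv)=(\varrho/a_0)^{p'-1}$. That is, $F^*(D\varrho)=1$ a.e. on $\{0<\varrho<\infty\}$. Each truncation of $\varrho$ to $[1/k,k]$ is a Lipschitz function of $u$, so it is weakly differentiable, and its differential has $F^*$-norm at most $1$. Hence $\varrho$ has a finite continuous representative satisfying

$$\varrho(y)\le\varrho(x)+d(x,y).$$

We show that $\varrho$ vanishes somewhere. Choose $x_i$ with $\varrho(x_i)\to0$, and a compact set $K\subset\{\varrho<1\}$ of positive measure. Both $K$ and $B^+(x_i,1)$ lie in $\{\varrho<1+\varrho(x_i)\}$, whose measure tends to $1$. By (2) they must meet for large $i$. So the $x_i$ lie in a fixed backward ball, and a subsequence converges to a point $o$ with $\varrho(o)=0$.

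Now $\varrho\le d(o,\cdot)$, so $B^+(o,r)\subset\{\varrho<r\}$. By (2), both sets have measure $r^N$. The open set $\{\varrho<r<d(o,\cdot)\}$ is therefore null, hence empty, for every $r$. Thus $\varrho=d(o,\cdot)$, and (12) is the stated profile.

Conversely, if $m(B^+(o,r))=r^N$ for all $r$, then the image of $m$ under $d(o,\cdot)$ is $m_N/\omega_N$. The stated profiles are multiples of dilates of $U$, so they give equality in (6). ∎

**Curvature form.** The form stated in [K] follows from the classical equality case of Bishop–Gromov. Use polar coordinates at $o$, over the geodesics entering $M^\circ$. By (1), $h/s^{N-1}$ is nonincreasing. So $m(B^+(o,r))/r^N$ is constant exactly when these geodesics minimize for all time and $h/s^{N-1}$ is constant along each. By (1) again, the latter condition means $L=\mathrm{Id}/s$ and $S=(n-N)/s$. For geodesics issuing from a point, $L=\mathrm{Id}/s$ is equivalent to $\mathbf R=0$, that is, to vanishing radial flag curvature.
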